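# Genus one mirror symmetry for two cubics in $\mathbb P^5$: a short proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson and Pochekai proved the genus one BCOV conjecture for the intersection of two cubics in $\mathbb P^5$, using computer calculations on a fan with 110 rays. We give a short proof that uses no computer and no explicit triangulation. We write the mirror family as the preimage of a pencil of planes in $\mathbb P^3$. The boundary term that needed a computer then comes from a triangle shrinking to a point.

## 1. Introduction

### The statement

Let $X\subset\mathbb P^5$ be a smooth intersection of two cubics, and let $N_1^d$ be its genus one Gromov–Witten invariants. Put
$$F_{1,A}(Q)=-\tfrac94\log Q+\sum_{d\ge1}N_1^dQ^d,$$
where $-\frac94=-\frac1{24}c_2(X)\cdot H$.

Let $T=\{t\in(\mathbb C^*)^6:t_1\cdots t_6=1\}$. Embed $T$ in $\mathbb P^3\times\mathbb P^3$ by
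$$[a:x_1:x_2:x_3]=[1:t_1:t_2:t_3],\qquad [b:x_4:x_5:x_6]=[1:t_4:t_5:t_6].$$
Its closure is the hypersurface
$$P=\{x_1x_2x_3x_4x_5x_6=a^3b^3\}.$$
This is smooth in codimension one, hence normal. It is therefore the toric variety of the polytope $\operatorname{conv}(0,e_1,e_2,e_3)+\operatorname{conv}(0,e_4,e_5,e_6)$, which is the Batyrev–Borisov ambient space.

Fix any projective crepant toric resolution $\pi:\widetilde P\to P$, for example the one constructed in [Poc] and used in [EP]. The mirror family of $X$ is
$$\mathcal Y_\psi=\{x_1+x_2+x_3=3\psi a,\ \ x_4+x_5+x_6=3\psi b\}\subset\widetilde P .$$

Put $z=(3\psi)^{-6}$ and $\theta=z\,d/dz$. The series $I_0=\sum_{d\geq 0}\frac{(3d)!^2}{d!^6}z^d$ is annihilated by the hypergeometric operator
$$L=\theta^4-3^6z\,(\theta+\tfrac13)^2(\theta+\tfrac23)^2 .$$
The canonical coordinate is the series $Q=z+O(z^2)$ with $L(I_0\log Q)=0$. Put $I_1=\theta\log Q$.

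We follow the terminology of [EFM2, §6.2] and [EP]. For *strong unipotency* one asks that the monodromy be unipotent on every $H^k$, maximally so on $H^3$, and that the limit mixed Hodge structures be Hodge–Tate. Near the limit point, $F^p\cap W_{2p}$ then maps isomorphically onto both $\operatorname{Gr}_F^p$ and $\operatorname{Gr}^W_{2p}$. The *distinguished section* of $\det\operatorname{Gr}_F^p$ corresponds to a flat generator of $\det\operatorname{Gr}^W_{2p}$, and is unique up to a constant.

All norms are Hodge ($L^2$) norms. In particular $\|\alpha\|^2=|\int\alpha\wedge\bar\alpha|$ on $H^{3-p,p}$. We write $\tau$ for the BCOV invariant of [FLY, EFM1].

**Theorem** ([EP, Theorem 1.1]). *The family $\mathcal Y_\psi$ is strongly unipotent at $\psi=\infty$. Outside the middle degree its distinguished sections are flat and have constant norm. The distinguished sections $\tilde\eta_p$ of $H^{3-p,p}(\mathcal Y_\psi)$ satisfy, near $\infty$,*
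$$\tau(\mathcal Y_\psi)=C\,\bigl|\exp(-F_{1,A}(Q))\bigr|^4\,\|\tilde\eta_0\|^{30}\,\|\tilde\eta_1\|^4\,\|\tilde\eta_2\|^2$$
*for a constant $C>0$.*

### Previous work and what is new

The conjecture comes from [BCOV]. It was proved for the quintic in [FLY] and for projective hypersurfaces in [EFM2], with the Gromov–Witten side due to Zinger [Zin]. For two cubics, the only proof I know of is that of [EP].

All these proofs determine $\tau$ from its growth at the singular fibres. So does ours, with the same general boundary formula as [EP]. What is new is how the necessary data are obtained.

1. **The fibre at $\psi=0$.** This is the main difficulty. In [EP] it is handled by two computer programs, one summing mixed volumes over the fan and one performing toric localization. We pass to the parameter $s=\psi^2$. The special fibre then has two visibly rational components, and the Euler characteristic jumps by $72-48$ (Lemmas 2 and 3).
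2. **Hodge norms.** We read their growth from the leading terms of the periods. This replaces the Yukawa coupling, the orders of the Kodaira–Spencer maps, and the limit mixed Hodge structures at the finite singular points.
3. **The comparison with $F_{1,A}$.** Poincaré duality eliminates $\tilde\eta_2$, so no hypergeometric identities of Zagier–Zinger type are needed.

Following [FLY], we also use the curvature formula and Liouville's theorem in place of arithmetic Riemann–Roch. No result of [EP] is used, and from [Poc] we take only the existence of $\widetilde P$.

Three standard ideas appear below: weighting toric strata by volumes [BD], computing a period as a constant term [BvS], and relating Hodge bundles to local exponents [EKMZ].

### Results used

Besides standard toric geometry, Hodge theory and differential equations, we use the following published results.

**(A) Hodge numbers** [BB, Theorem 4.15]. A smooth Batyrev–Borisov mirror of $X$ is connected and has $h^{1,0}=h^{2,0}=0$, $h^{1,1}=73$ and $h^{2,1}=1$. Hence $\chi=144$.

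**(B) Curvature** [FLY, §4], [EFM1, Proposition 5.10]. Consider a smooth projective family of Calabi–Yau threefolds over a curve, with $h^{1,0}=h^{2,0}=0$ and $h^{2,1}=1$. If $\omega$ and $\eta$ are holomorphic generators of $F^3$ and $F^2/F^3$, then the following function is harmonic:
$$\log\tau-(3+\chi/12)\log\|\omega\|^2-\log\|\eta\|^2 .$$

**(C) Boundary behaviour** [EFM1, Theorems 6.5, B and 7.6]. Restrict a morphism from a smooth projective fourfold to a curve over a small disc with coordinate $\varepsilon$. Suppose the fibres $X_\varepsilon$ are smooth Calabi–Yau threefolds for $\varepsilon\ne0$. Then
$$\log\tau(X_\varepsilon)=\kappa\log|\varepsilon|^2+o(\log|\varepsilon|)$$
for some $\kappa$. If the only singularity of $X_0$ is one ordinary double point, then $\kappa=\frac16$. If the total space over the disc has trivial canonical bundle and the monodromy is unipotent in all degrees, then
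$$\kappa=\tfrac16\bigl(\chi(X_0)-\chi(X_\varepsilon)\bigr)-\sum_V\chi(\mathcal O_{\widetilde V}).\tag{1}$$
Here $V$ runs over the irreducible components of $X_0$, and $\widetilde V$ is a desingularization of $V$. Normal crossings are not required.

**(D) Norm estimate** [Sch, Theorem 6.6]. Consider a polarized variation of Hodge structure on a punctured disc, with unipotent monodromy. On any sector, the norm of a flat section is bounded by a power of $|\log|\varepsilon||$ as $\varepsilon\to0$.

**(E) Popa's formula** [Pop, Corollary 2].
$$F_{1,A}(Q)=-\tfrac94\log z-\tfrac1{12}\log(1-3^6z)-8\log I_0-\tfrac12\log I_1 .$$

## 2. The family as a pencil

Put $h_1=x_1+x_2+x_3-3sa$ and $h_2=x_4+x_5+x_6-3b$, and define
$$Z=\{h_2=0\}\subset\widetilde P,\qquad Y_s=\{h_1=0\}\subset Z,\qquad S=\{s\in\mathbb C:s\neq0,\ s^3\ne1\}.$$
For $\psi\neq0$, translation by $(\psi,\psi,\psi,\psi^{-1},\psi^{-1},\psi^{-1})\in T$ identifies $\mathcal Y_\psi$ with $Y_{\psi^2}$. So we may work with $Y_s$, and $z=(9s)^{-3}$.

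Similarly, a general pair of hyperplanes cuts out a translate of some $Y_s$. Thus (A) applies to the smooth members of the pencil.

**Lemma 1.** *The fourfold $Z$ is smooth and transverse to every $T$-orbit. The same holds for $Y_s$, except*

- *at the point $(s,s,s,1,1,1)$ when $s^3=1$, which is an ordinary double point;*
- *possibly along $x_1=x_2=x_3=0$ when $s=0$.*

*The total space of the pencil over $\mathbb C$ is smooth, has trivial canonical bundle, and has three-dimensional fibres.*

*Proof.* The vector fields $\xi_n=\sum n_it_i\,\partial/\partial t_i$ with $\sum n_i=0$ span the tangent spaces of the orbits. Along $h_1=0$ and $h_2=0$ respectively,
$$\xi_nh_1=n_1x_1+n_2x_2+n_3x_3,\qquad \xi_nh_2=n_4x_4+n_5x_5+n_6x_6 .$$
On $Z$ the coordinates $x_4,x_5,x_6$ do not all vanish. This proves the claim about $Z$.

If transversality fails at a point of $Y_s$, there is therefore a $\lambda$ with $\xi_nh_1+\lambda\,\xi_nh_2=0$ for all $n$. This means
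$$x_1=x_2=x_3=\lambda x_4=\lambda x_5=\lambda x_6 .$$
If the common value is nonzero, the point lies in $T$ and equals $(s,s,s,1,1,1)$, so $s^3=1$. If it is zero, then $a\neq0$, so $s=0$. In both cases $\partial h_1/\partial s=-3a\ne0$, so the total space is smooth. Since $Z\setminus T$ has dimension three, so does every fibre.

The toric boundary of $P$ is the reduced divisor $ab=0$. By crepancy the same is true on $\widetilde P$. Hence $K_{\widetilde P}=\pi^*\mathcal O(-1,-1)$, and adjunction gives the trivial canonical bundle.

For the double point, translate to $s=1$ and write $t_i=e^{w_i}$ with $\sum w_i=0$. On $Z$ we have
$$t_1+t_2+t_3-3=\sum_{i=1}^6(e^{w_i}-1)=\tfrac12\sum_{i=1}^6 w_i^2+\cdots.$$
This quadratic form is nondegenerate on the tangent space $w_1+w_2+w_3=w_4+w_5+w_6=0$. ∎

### What we need about the resolution

The toric divisors of $P$ are $\{a=x_i=0\}$ and $\{b=x_i=0\}$. The latter has ray generator $v_i=3e_i-e_4-e_5-e_6$.

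Let $p\in P$ have $a\ne0$ and $b=0$, and put $J=\{i:x_i(p)=0\}$. The orbit of $p$ corresponds to the cone over $\operatorname{conv}(v_i:i\in J)$. This simplex is a unimodular $(|J|-1)$-simplex dilated by $3$. A crepant resolution cuts it into $3^{|J|-1}$ unimodular simplices and uses every lattice point as a vertex. This has two consequences.

First, $\pi^{-1}(p)$ is a disjoint union of tori, and those of dimension zero correspond to the top-dimensional simplices. So
$$\chi(\pi^{-1}(p))=3^{|J|-1}.\tag{2}$$

Second, the toric divisors of $\widetilde P$ not contained in $a=0$ are the divisors $D_m$ with ray generators $m-e_4-e_5-e_6$. Here $m\in\mathbb Z_{\geq0}^6$, $\sum m_i=3$ and $m\ne e_4+e_5+e_6$. Their images are
$$\pi(D_m)=\{b=0,\ x_i=0\text{ whenever }m_i>0\}.\tag{3}$$

We will also use, for $u\neq0$, the affine plane cubic
$$C(c,u)=\{(\alpha,\beta,\gamma):\alpha+\beta+\gamma=3c,\ \alpha\beta\gamma=u\}.$$
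Its projective closure has three points at infinity. It is smooth if $u\ne c^3$, and has a single node at $(c,c,c)$ if $u=c^3$.

### The special fibre

**Lemma 2.** *For $s\in S$ we have $\chi(Y_0)-\chi(Y_s)=24$.*

*Proof.* The part of $Y_s$ with $a=0$ does not depend on $s$. The rest is the preimage of the plane $t_1+t_2+t_3=3s$ under
$$(t_1,t_2,t_3):Z\cap\{a\neq0\}\to\mathbb C^3 .$$
Let $Z_t$ be the fibre of this map over $t$, and put $u=t_1t_2t_3$. Then $\pi(Z_t)$ is the curve
$$x_4+x_5+x_6=3b,\qquad u\,x_4x_5x_6=b^3 .$$

If $u\ne0$, this curve is the closure of $C(1,1/u)$, and its points at infinity have $|J|=1$. So $\chi(Z_t)=0$ for $u\neq1$, and $\chi(Z_t)=1$ for $u=1$. In our plane, the locus $u=1$ is $C(s,1)$. It has Euler characteristic $-3$ both for $s\in S$ and for $s=0$. Hence the region $u\ne0$ contributes nothing to the difference.

Now suppose that exactly $k\geq1$ of $t_1,t_2,t_3$ vanish. The curve is then the line $b=x_4+x_5+x_6=0$. It has $|J|=k+1$ at three points and $|J|=k$ elsewhere. By (2),
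$$\chi(Z_t)=3\cdot3^{k}-3^{k-1}=8\cdot3^{k-1}.$$

For $s\neq0$ the locus $u=0$ in the plane is a triangle. It has three vertices with $k=2$, and three twice-punctured affine lines with $k=1$. It contributes $3\cdot24-3\cdot8=48$.

For $s=0$ the three lines are concurrent. The locus consists of three copies of $\mathbb C^*$ and one point with $k=3$. It contributes $72$. The difference is $72-48=24$. ∎

Introduce the characters
$$y_1=t_1/t_3,\quad y_2=t_2/t_3,\quad y_3=t_4/t_6,\quad y_4=t_5/t_6,\quad r=t_3t_6,$$
and put $A=1+y_1+y_2$ and $B=1+y_3+y_4$. Then $T=T'\times\mathbb C^*$, where $T'=\{y_1y_2y_3y_4r^3=1\}$ and the second factor has coordinate $t_6$. On $T$, the equations of $Y_s$ are
$$t_3A=3s,\qquad t_6B=3.\tag{4}$$

**Lemma 3.** *The fibre $Y_0$ has exactly two irreducible components, and both are rational.*

*Proof.* Each of the hypersurfaces $A=0$ and $B=0$ in $T'$ is isomorphic to an open subset of $\mathbb C^3$, through the coordinates $y_1,y_3,r$. By (4), $Y_0\cap T$ is isomorphic to $\{A=0,\ B\ne0\}\subset T'$. This gives one rational component.

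By Lemma 1, any other component lies in $x_1=x_2=x_3=0$ and meets the open orbit of a toric divisor. By (3), this divisor must be $D_m$ with $m=(1,1,1,0,0,0)$. Its ray generator is $(1,1,1,-1,-1,-1)$, so its open orbit is $T'$. On this orbit $h_1|_{s=0}$ vanishes identically, and $h_2=0$ becomes $B=0$. This gives exactly one more component, again rational. ∎

### The even cohomology

**Lemma 4.** *Over $S$, the local systems $H^{2p}(Y_s,\mathbb Q)$ are constant.*

*Proof.* By duality, it suffices to show that the toric divisors of $\widetilde P$ span $H^2(Y_s,\mathbb Q)$, which has dimension $73$.

Take $m$ with at most two of $m_1,m_2,m_3$ nonzero and at most one of $m_4,m_5,m_6$ nonzero. Sorting by $m_4+m_5+m_6=0,1,2,3$ gives $9+18+9+3=39$ choices. By (3), $\pi(D_m)$ is then a product of two linear spaces of positive dimension, so $D_m$ meets $Y_s$. Exchanging the two copies of $\mathbb P^3$ gives $39$ more toric divisors that meet $Y_s$.

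By transversality, these $78$ divisors on $Y_s$ have no common components. Since $h^{1,0}=0$, relations among their classes come from units on $Y_s\cap T$. As $78-5=73$, it remains to show that these units, modulo constants, have rank at most $5$.

The map $u=t_1t_2t_3:Y_s\cap T\to\mathbb C^*$ is surjective, with fibres $C(s,u)\times C(1,1/u)$. The generic fibre has $3+3$ divisors at infinity. The orders of a unit along each triple sum to zero, which leaves four independent orders. If all of them vanish, the unit is a rational function of $u$ with no zero or pole on $\mathbb C^*$. It is then a constant times a power of $u$. So the rank is at most $4+1$. ∎

## 3. Periods and Hodge norms

Let $\Omega=d\log t_1\wedge\cdots\wedge d\log t_5$. For $s\in S$, the residue
$$\omega=\operatorname{Res}\frac{9s\,ab\,\Omega}{h_1h_2}$$
is a nowhere vanishing holomorphic $3$-form on $Y_s$. Up to translation by $(\zeta,\zeta,\zeta,1,1,1)$ with $\zeta^3=1$, the pair $(Y_s,\omega)$ depends only on $z$. Let $\theta$ act through the Gauss–Manin connection, and let $\eta$ be the class of $\theta\omega$ in $F^2/F^3$.

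**Lemma 5.** *Integrating $\omega$ identifies $H_3(Y_s,\mathbb C)$ with the space of local solutions of $L$. The section $\eta$ vanishes nowhere on $S$.*

*Proof.* Up to sign, $\Omega$ is the residue along $T$ of $d\log t_1\wedge\cdots\wedge d\log t_6/(1-(t_1\cdots t_6)^{-1})$. Take the residues in $t_3$ and $t_6$ first, using (4). This identifies $Y_s\cap T$ with $\{z\Phi=1\}\subset(\mathbb C^*)^4$ and gives
$$\omega=\pm\operatorname{Res}\frac{d\log y_1\wedge\cdots\wedge d\log y_4}{1-z\Phi},\qquad\Phi=\frac{A^3B^3}{y_1y_2y_3y_4}.$$

Let $z\ne0$ be small and $|y_2|=|y_3|=|y_4|=\frac13$. By Rouché's theorem, $y_1(1-z\Phi)$ has exactly one zero in $|y_1|<\frac13$. This zero is not $y_1=0$, because $AB\neq0$ there. These zeros sweep out a $3$-torus $\gamma\subset Y_s$.

By the residue theorem, $\int_\gamma\omega$ is $\pm(2\pi i)^3$ times the mean of $1/(1-z\Phi)$ over the $4$-torus $|y_i|=\frac13$. The constant term of $\Phi^d$ is $(3d)!^2/d!^6$, so this mean is $I_0$.

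The operator $L$ has irreducible monodromy, because $\frac13$ and $\frac23$ are not integers [BH, §3]. So the continuations of $I_0$ span its four-dimensional solution space. They are all periods and $b_3=4$, which proves the first claim. The Wronskian of $L$ does not vanish on $S$, so $\omega$ and $\theta\omega$ are everywhere independent. ∎

Let $\varepsilon$ be a local coordinate on the $s$-sphere at a puncture of $S$. The hypergeometric exponents [BH, §2] and Frobenius' method give bases of periods $\varpi_0,\dots,\varpi_3$ as follows. The omitted terms are higher powers of $\varepsilon$ times polynomials in $\log\varepsilon$.

| point | exponents | leading terms of $\varpi_0,\dots,\varpi_3$ | $\theta$, up to a unit |
|---|---|---|---|
| $s=0$ | $1,1,2,2$ | $\varepsilon,\ \varepsilon\log\varepsilon,\ \varepsilon^2,\ \varepsilon^2\log\varepsilon$ | $\varepsilon\,d/d\varepsilon$ |
| $s^3=1$ | $0,1,1,2$ | $1,\ \varepsilon,\ \varepsilon\log\varepsilon,\ \varepsilon^2$ | $d/d\varepsilon$ |
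| $s=\infty$ | $0,0,0,0$ | $1,\ \log\varepsilon,\ \log^2\varepsilon,\ \log^3\varepsilon$ | $\varepsilon\,d/d\varepsilon$ |

The exponents are integers, so all local monodromies on $H^3$ are unipotent. At $\infty$ there is a single Jordan block.

Write $f\approx g$ if both $f/g$ and $g/f$ are bounded by a power of $|\log|\varepsilon||$.

**Lemma 6.** *At $s=0$ we have $\|\omega\|\approx\|\eta\|\approx|s|$. At the other punctures, $\|\omega\|\approx\|\eta\|\approx1$.*

*Proof.* Apply (D) to a flat basis of $H^3$ and to its dual basis. On a sector, the norm of any vector is then $\approx$ the absolute value of its largest flat coordinate. The same holds for $\Lambda^2H^3$. Therefore
$$\|\omega\|\approx\max_i|\varpi_i|,\qquad
\|\omega\|\,\|\eta\|=\|\omega\wedge\theta\omega\|\approx\max_{i,j}|\varpi_i\,\theta\varpi_j-\varpi_j\,\theta\varpi_i| .$$
By the table, these maxima are attained, up to logarithmic factors, at $i=0$ and at $(i,j)=(0,1)$. At $s=0$ they are $\approx|s|$ and $\approx|s|^2$. At the other punctures both are $\approx1$. ∎

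## 4. Proof of the theorem

**Step 1: a closed formula for $\tau$.** Compactify the pencil over $\mathbb P^1$ and resolve the singularities over $\infty$, so that (C) applies at every puncture. By Lemma 1, $\kappa=\frac16$ at the cube roots of unity.

At $s=0$, the hypotheses of (1) hold by Lemma 1, Lemma 4 and the table. A smooth projective rational variety has $\chi(\mathcal O)=1$, so Lemmas 2 and 3 give
$$\kappa=\tfrac{24}6-1-1=2 .$$

By (A), (B) and Lemma 5, the function
$$G(s)=\log\frac{\tau(Y_s)\,|s|^{28}}{|s^3-1|^{1/3}\,\|\omega\|^{30}\,\|\eta\|^2}$$
is harmonic on $S$. By Lemma 6, its coefficient of $\log|\varepsilon|$ is $4+28-30-2=0$ at $s=0$, and $\frac13-\frac13=0$ at the cube roots of unity. So $G=o(\log|\varepsilon|)$ at these four points, and $G$ extends harmonically to $\mathbb C$.

At infinity, (C) and Lemma 6 give $G=O(\log|s|)$. By Liouville's theorem $G$ is constant. Since $s^{-3}=3^6z$, we obtain
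$$\tau(Y_s)=C_1\,|z|^9\,|1-3^6z|^{1/3}\,\|\omega\|^{30}\,\|\eta\|^2\tag{5}$$
for a constant $C_1>0$.

**Step 2: strong unipotency.** We have $H^1=H^5=0$. By (A) and Lemma 4, each $H^{2p}$ is constant and of type $(p,p)$. Its distinguished section is therefore flat. For a fixed Kähler class, the norm of this section is determined by cup products, so it is constant.

On $H^3$, the monodromy at $\infty$ is a single unipotent Jordan block. The nonzero weight-graded pieces are thus one-dimensional, of weights $0,2,4,6$. Hence the limit is Hodge–Tate, and the family is strongly unipotent.

**Step 3: the distinguished sections.** By Lemma 5 there are flat cycles $\gamma_0,\gamma_1$ on which $\omega$ has periods $I_0$ and $I_0\log Q$. A single Jordan block has only one invariant subspace of each dimension. So $W_4$ is the annihilator of $\gamma_0$, and $W_2$ is the annihilator of $\gamma_0$ and $\gamma_1$. Thus $\int_{\gamma_0}$ and $\int_{\gamma_1}$ are flat coordinates on $\operatorname{Gr}^W_6$ and $\operatorname{Gr}^W_4$ respectively.

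On these two cycles, $\omega/I_0\in F^3$ has periods $(1,\log Q)$. Hence $I_1^{-1}\theta(\omega/I_0)\in F^2$ has periods $(0,1)$. It follows that, up to constants,
$$\tilde\eta_0=\frac{\omega}{I_0},\qquad\tilde\eta_1=\frac{\eta}{I_0I_1}.\tag{6}$$

Next, lift $\tilde\eta_1$ to $F^2\cap W_4$ and $\tilde\eta_2$ to $F^1\cap W_2$, and take their cup product. Computed in the flat perfect pairing $\operatorname{Gr}^W_4\times\operatorname{Gr}^W_2\to\mathbb C$, it is a nonzero constant. Computed on the conjugate lines $H^{2,1}$ and $H^{1,2}$, it has absolute value $\|\tilde\eta_1\|\,\|\tilde\eta_2\|$. So this product of norms is a positive constant.

**Step 4: comparison.** Substituting (6) into (5) and using (E) gives
$$\begin{aligned}
\tau(Y_s)&=C_2\,|z|^9\,|1-3^6z|^{1/3}\,|I_0|^{32}\,|I_1|^2\,\|\tilde\eta_0\|^{30}\,\|\tilde\eta_1\|^2\\
&=C_2\,\bigl|\exp(-F_{1,A}(Q))\bigr|^4\,\|\tilde\eta_0\|^{30}\,\|\tilde\eta_1\|^2 .
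\end{aligned}$$
By Step 3, inserting the factor $\|\tilde\eta_1\|^2\|\tilde\eta_2\|^2$ changes only the constant. Setting $s=\psi^2$ proves the theorem. ∎
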